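# Scheme for a fault-tolerant spin-based quantum computer with an optimal trade-off between polarization and error rate

Claude

*Autonomous unpublished manuscript*

**Abstract**

A scheme is presented for computations of arbitrary size and duration on a lattice of spins that are read only at the end and can be reset only to a thermal state. It uses the elementary operations of Blank's induction-detected $^{28}$Si:P computer and needs no pre-polarizing field. Let $\varepsilon$ be the thermal polarization, $r$ the reset probability per step, $p$ the error probability per step, and $d$ the lattice dimension. In a circuit-level noise model, scalability is shown to be governed by the single number $\Lambda=r\varepsilon^2/p^{d+1}$. When $\Lambda$ exceeds a constant, the scheme is fault tolerant with polylogarithmic overhead. When $\Lambda$ is below another constant, an array of $N$ spins loses all memory in $O(p^{-1}\log N)$ steps, whatever gates are applied. For relaxation that cannot be accelerated, the threshold therefore scales as $\varepsilon^{2/d}$. The best previous guarantee was $\varepsilon^{\mu/d}$ with $\mu>2.70$. With a fast reset the threshold scales as $\varepsilon^{2/(d+1)}$.

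## 1. Introduction

Donors in isotopically purified silicon combine long-lived nuclear spins with electron spins that can be manipulated and polarized quickly. Blank [1] proposed a computer made of about 100 identical chains of up to about 420 phosphorus donors, addressed in a field gradient and read by induction-detection electron spin resonance (ESR). Induction detection has since reached 65 spins/$\sqrt{\rm Hz}$ at millikelvin temperatures [2].

The figure of 420 is set by the size and frequency window of one resonator, but adding resonators would leave two obstacles in place. The first is initialization. Even after the proposed 12-T pre-polarization pulse, which gives a population ratio of 0.02, a chain starts in its ground state with probability $1.02^{-420}\approx2\times10^{-4}$. The second is the absence of error correction. Under depolarizing noise and without fresh qubits, the signal decays exponentially with depth [3], so averaging over copies extends a calculation only logarithmically.

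Here we show that thermal polarization, however small, removes both obstacles if the error rate is low enough. We determine how low it must be, up to a constant factor. Two ingredients are new. One is a noise-tolerant cooling circuit that gathers the polarization generated throughout a region of space and time, losing only a constant factor. The other is a proof that no gate sequence can tolerate a parametrically larger error rate.

Threshold theorems for local gates [4,5], including recent ones with very little external control [6,7], assume a supply of nearly pure qubits. Algorithmic cooling [8–10] produces such qubits from warm ones. Ben-Or, Gottesman and Hassidim [11] combined the two ideas in a "quantum refrigerator". The closest work is that of Shtanko and Sharma [12], who made the refrigerator local in every dimension. They treat a general class of channels, which includes thermal relaxation, and obtain a threshold of order $\varepsilon^{\mu/d}$ with $\mu>\ln3/\ln(3/2)\approx2.71$. We follow their plan of randomizing, relaxing and compressing auxiliary spins, and replace their compressor.

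In the opposite direction, loss of memory for arbitrary gates was known for depolarizing noise [3] and for non-unital noise above a constant strength [13]. We know of no earlier bound that matches an achievable threshold at small nonzero polarization.

| Tolerable error rate as $\varepsilon\to0$ | Natural relaxation ($r=p$) | Accelerated reset (fixed $r$) |
|---|---|---|
| Ref. [12], sufficient | $\varepsilon^{\mu/d}$, $\mu>2.70$ | not treated |
| This work, necessary and sufficient | $\varepsilon^{2/d}$ | $(r\varepsilon^2)^{1/(d+1)}$ |

For a chain, a tenfold loss of polarization tightens the requirement of Ref. [12] by a factor of more than 500. The optimal scaling gives a factor of 100 with natural relaxation and 10 with accelerated reset.

## 2. Scheme for a fault-tolerant $^{28}$Si:P computer with thermal reset

We describe the scheme by going through the DiVincenzo criteria [14]: (i) qubits, (ii) initialization, (iii) coherence, (iv) gates and (v) readout. The symbols $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line.

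For criterion (i), the qubits are donor nuclei on a box in $\mathbb Z^d$, with $d=1$ for the chains of Ref. [1]. Gates are carried out through the electrons. A qubit is *coupled to the bath* by swapping it to its electron while light shortens the electron's $T_1$. Let $Z$ be the Pauli matrix and $\sigma(\varepsilon)=(1+\varepsilon Z)/2$ the thermal state. At 3.3 T the electrons have $\varepsilon\approx0.49$ at 4.2 K and $\varepsilon\approx0.22$ at 10 K.

We model one time step as follows, with $0<p\le r\le1$, $0<\varepsilon\le1$ and $0\le\varepsilon_0\le\varepsilon$.

(a) Unitary gates act on disjoint single qubits and nearest-neighbor pairs. Each gate, including the identity on an idle qubit, is followed independently by a random Pauli error on its qubits with probability at most $p$.

(b) Each qubit coupled to the bath is replaced by $\sigma(\varepsilon)$ with probability $r$. Each other qubit is replaced by $\sigma(\varepsilon_0)$ with probability $p$. These events are independent.

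The gates and bath couplings are chosen in advance. They may depend on coin tosses, as in phase cycling, and success probabilities include the average over these coins. Nothing is measured before the end. Natural relaxation is the case $r=p$, $\varepsilon_0=\varepsilon$.

As in the standard threshold theorems, we assume that distant gates run in parallel and that $p$ does not grow with the array. For the device of Ref. [1], this means repeating a segment of fixed length with its own wires and resonator, and refocusing the unwanted couplings. We define

$$\xi=(r\varepsilon^2)^{-1/(d+1)}\ge1,\qquad \Lambda=\frac{r\varepsilon^2}{p^{d+1}}=(p\xi)^{-(d+1)}. \tag{1}$$

Criterion (ii) must be met throughout the calculation, because error correction consumes fresh qubits. Their required quality is fixed by the following known result.

**Threshold theorem** (Aharonov and Ben-Or [4]). *There is a constant $q>0$ with the following property. Any nearest-neighbor circuit of width $n$ and depth $D$ in $d$ dimensions can be simulated, to statistical distance $\delta$, by a nearest-neighbor circuit of unitary gates and resets to $|0\rangle$ in which each location fails independently with probability at most $q$. No intermediate measurement is used. The width and depth grow by factors $\mathrm{polylog}(nD/\delta)$.*

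We fix such a $q$ and set

$$c_1=\min(q/8,\,10^{-4}),\qquad t_0=\lceil c_1/r\rceil. \tag{2}$$

The lattice is divided into cubic cells. Each cell has one data qubit, and its other qubits form a refrigerator.

**Proposition 1.** *If $p\xi\le c$, there is a sequence of at most $t_0+C\xi$ steps, confined to a cell of side at most $C\xi$, that replaces the data qubit by*

$$(1-q')|0\rangle\langle0|+q'|1\rangle\langle1|,\qquad q'\le q/2+Cp\xi .$$

*This state does not depend on the previous state of the array and is uncorrelated with everything outside the cell.*

The proof is in Sections 4.1–4.3. A three-spin majority gate retains only $3/4$ of the summed squared polarization of weakly polarized inputs. Repeating this loss at every level of a tree produces the exponent 2.71. We instead pass short multi-qubit messages up a binary tree, with lengths chosen so that the losses have a bounded sum. The tree also combines messages made by the same spins at different times, which changes $d$ to $d+1$. No gates are needed during the waiting periods, so the light can be applied globally.

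Criterion (iii) is usually stated as a fixed ratio of coherence time to gate time. For thermal spins the required ratio depends on the polarization, and our two main results determine it.

**Theorem 1.** *For every $d\ge1$ there is a constant $\Lambda_+$ such that the following holds when $\Lambda\ge\Lambda_+$. Starting from any state, the array simulates any nearest-neighbor circuit of width $n$ and depth $D$ to statistical distance $\delta$. It uses $C\xi^d\,n\,\mathrm{polylog}(nD/\delta)$ sites and $C(\xi+1/r)\,D\,\mathrm{polylog}(nD/\delta)$ steps.*

**Theorem 2.** *For every $d\ge1$ there is a constant $\Lambda_->0$ such that the following holds when $\Lambda\le\Lambda_-$. For any sequence $\Phi_t$ of $t$ steps on $N$ qubits and any two states $\rho,\rho'$,*

$$\|\Phi_t(\rho)-\Phi_t(\rho')\|_1\le20N^2e^{-cpt}. \tag{3}$$

*This remains true with two qubits per site, and with part (a) replaced by arbitrary unital channels on disjoint groups of qubits, each of diameter at most one in the maximum norm.*

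Theorem 2 is proved in Section 4.4. It allows the electrons to serve as storage, the initial states to be perfectly encoded, and the final measurement to be arbitrary.

The form of $\Lambda$ has a simple interpretation. A spin keeps its state for about $1/p$ steps. In that time it can be reached from about $p^{-d}$ sites, and each site can shed entropy at a rate of about $r\varepsilon^2$. The computer is scalable when the total suffices to purify a qubit.

Criterion (iv) is met by using the data qubits as a coarser lattice. For a gate between adjacent cells, one data qubit is swapped next to the other, the gate is applied, and the swaps are undone. This takes at most $C\xi$ steps.

*Proof of Theorem 1.* We run the circuit of the threshold theorem on the data qubits, beginning with a reset of all of them. In each layer, the resets are performed first, using Proposition 1, and then the gates. A layer takes $T\le t_0+C\xi$ steps.

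A gate or idle location involves at most two data qubits. They suffer a Pauli error or a relaxation event with probability at most

$$4pT\le4c_1+Cp\xi\le q/2+Cp\xi,$$

where we used $pt_0\le c_1+p$. A reset location obeys the same bound.

Different locations involve disjoint sets of elementary gates and relaxation events. The refrigerator qubits affect the data only through resets, whose outputs do not depend on the past. The locations therefore fail independently. By Eq. (1), the failure probabilities are at most $q$ once $\Lambda_+$ is large enough, and the threshold theorem applies. ∎

For criterion (v), induction detection needs the answer to appear as a mean polarization. The threshold theorem uses a concatenated code, which can be unencoded one level at a time. This leaves a logical qubit on one data qubit, with failure probability $O(q)$ independent of the number of levels (Ref. [15], Lemma 4.3). Each stage is the encoded simulation of one fixed circuit, so it can be run with nearest-neighbor gates. We take $q$ small enough that the failure probability is at most $1/10$.

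Suppose the simulated algorithm returns a definite answer bit with probability at least $9/10$. We copy this bit to $M$ logical qubits, unencode them, randomize all other spins, and swap to the electrons. Each of the $M$ spins then has mean polarization at least $1/2$, with the sign of the answer. With $m$ copies of the computer, the mean echo is at least that of $mM/2$ fully polarized spins, whatever the width and depth of the calculation.

## 3. Summary and conclusions

A lattice of thermally polarized spins with local gates supports computations of unlimited size when $r\varepsilon^2/p^{d+1}$ is large. It cannot store even one bit beyond a logarithmic time when this number is small. Strong pre-polarization is therefore not essential to the computer of Ref. [1], and the cost of omitting it is known up to a constant factor.

These are circuit-level results, and the two bounds match when gate errors are at most comparable to the relaxation probability per step. The constants $\Lambda_\pm$ have not been optimized and are far apart. The theorems fix the scaling of the threshold, but do not show that a particular existing device meets it.

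## 4. Appendix: Calculation of the cooling efficiency and of the loss of memory

For a set $X$ of qubits, $E_X$ denotes the channel that replaces them by the maximally mixed state.

### 4.1 Compression without noise

We write a state of $b$ qubits as $2^{-b}(1+f)$ and call the traceless operator $f$ its deviation. Let $\langle f\rangle=2^{-b}\,\mathrm{tr}f$ and $\|f\|=\langle f^2\rangle^{1/2}$. Unitaries preserve this norm. Applying $E_X$ or discarding qubits cannot increase it.

A *message of level 0* is one qubit that receives a uniformly random Pauli gate and is coupled to the bath for $t_0$ steps. The random gate makes it maximally mixed and uncorrelated with all other qubits. Without errors, its final deviation is $\beta Z$, where

$$\beta=\varepsilon\,[1-(1-r)^{t_0}]\ge c_1\varepsilon/2. \tag{4}$$

A message of level $j$ is made by merging two messages of level $j-1$. In a *spatial* merge they are produced simultaneously in adjacent blocks. In a *temporal* merge they are produced one after the other in the same block.

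**Size of the tree.** For an integer $\ell\ge0$, put

$$L=2^\ell,\qquad h=\max\{0,\lfloor\log_2(L/t_0)\rfloor\},\qquad \nu=d\ell+h,\qquad \theta_j=2^{j/2}\beta .$$

The tree has $\nu$ levels, of which $d\ell$ are spatial and $h$ temporal. We choose the least $\ell$ for which

$$\theta_\nu\ge\theta_*:=10^{-3}\,2^{-(d+1)/2}.$$

Raising $\ell$ by one raises $\nu$ by at most $d+1$. Hence either $\nu=0$ or $\theta_\nu<10^{-3}$, and in both cases

$$\sum_{j=1}^{\nu}\theta_j\le0.004. \tag{5}$$

Also $2^h\ge L/(2t_0)\ge Lr/4$. Thus $1\ge\theta_\nu^2\ge c_1^2L^{d+1}r\varepsilon^2/16$, which gives

$$L\le C\xi. \tag{6}$$

**Message lengths.** The levels are grouped into stages $k=1,\dots,\ell$. Each stage has one spatial merge along each axis, followed by two temporal merges until all $h$ have been used. The last temporal merge is in stage $k_1=\lceil h/2\rceil\le\ell$, which has only one if $h$ is odd. A message of level $j$, in stage $k$, has $b_j$ qubits, where $b_0=1$ and

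$$b_j=\min\{2b_{j-1},\ b_*+\lceil4\log_2w_k\rceil\},\qquad w_k=1+\min\{k,\ |k-k_1|,\ \ell-k\}. \tag{7}$$

Here $b_*$ is the least integer with $14(d+2)2^{-b_*/2}\le1/2$. Messages are thus short where merges are frequent ($k\approx0$), where waiting is long ($k\approx k_1$), and where distances are large ($k\approx\ell$).

**The merge.** We define diagonal traceless operators recursively, starting with $s_0=Z$. Let

$$g_j=(s_{j-1}\otimes1+1\otimes s_{j-1})/\sqrt2 .$$

The merge $\mathcal M_j$ permutes the basis of the $2b_{j-1}$ input qubits so that the entries of $g_j$ are in decreasing order, as in partner-pairing cooling [10]. It then keeps the first $b_j$ qubits. We set $s_j=\mathcal M_jg_j$. Its entries are the averages of the sorted entries of $g_j$ over $2^{b_j}$ equal consecutive bins.

**Lemma 1.** *$\|s_j\|\le1$ for all $j$. If $Z_1$ acts on the first qubit of the last message, then $\langle Z_1s_\nu\rangle\ge1/10$.*

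*Proof.* We have $\|s_j\|\le\|g_j\|=\|s_{j-1}\|\le1$. By Jensen's inequality and induction,

$$\langle s_j^4\rangle\le\langle g_j^4\rangle=\tfrac12\langle s_{j-1}^4\rangle+\tfrac32\|s_{j-1}\|^4\le3 .$$

Let $g$ be the sorted $g_j$, and let $\Pi$ be the orthogonal projection that averages over bins. The loss $\|s_{j-1}\|^2-\|s_j\|^2$ equals $\|g-\Pi g\|^2$. It vanishes if $b_j=2b_{j-1}$.

Otherwise, clip the entries of $g$ to $[-R,R]$, obtaining $\tilde g$. Since $|g-\tilde g|\le g^2/(4R)$, we have $\|g-\tilde g\|\le\sqrt3/(4R)$. Since $\tilde g$ is monotone, its oscillations within the bins sum to at most $2R$. The variance in a bin is at most a quarter of the squared oscillation, so $\|\tilde g-\Pi\tilde g\|\le R\,2^{-b_j/2}$. Adding these bounds and optimizing $R$ gives

$$\|g-\Pi g\|^2\le\sqrt3\;2^{-b_j/2}\le2\cdot2^{-b_*/2}\,w_k^{-2}.$$

A stage has at most $d+2$ levels. Each value of $w_k$ occurs at most four times, so $\sum_kw_k^{-2}<7$. The total loss is therefore at most $1/2$.

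Hölder's inequality now gives $\langle|s_\nu|\rangle\ge\|s_\nu\|^3/\langle s_\nu^4\rangle^{1/2}>1/5$. Let $x$ be a median of the entries of $s_\nu$. These are decreasing, so $\langle Z_1s_\nu\rangle=\langle|s_\nu-x|\rangle$. They have mean zero, so $|x|\le\langle|s_\nu-x|\rangle$. Hence $\langle Z_1s_\nu\rangle\ge\langle|s_\nu|\rangle/2$. ∎

### 4.2 Layout and timing

A block of level 0 is a cube of side $u$, with one site reserved for its message. A spatial merge joins two blocks, and a temporal merge leaves the block unchanged. Each block of level $j$ reserves $2b_{j-1}$ further sites, into which its two inputs are swapped.

In stage $k$ we have $b_{j-1}\le C\log(k+2)$, and the block volume is at least $(u2^{k-1})^d$. The reserved fraction of any block is therefore at most

$$u^{-d}\Big[1+C\sum_{k\ge1}2^{-d(k-1)}\log(k+2)\Big].$$

This is below one for a constant $u$, so the reservations can be made disjoint, level by level.

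A gate between any two sites of a block in stage $k$ takes $C2^k$ steps. One qubit is swapped along a path and afterwards swapped back, which restores all the others. Any unitary on $b$ qubits is an exact product of $2^{O(b)}$ one- and two-qubit gates, without auxiliary qubits [16]. Since $2^{b_{j-1}}\le Cw_k^4$, a merge, including the collection of its inputs, takes at most $G_k=C2^kw_k^C$ steps.

Let $v_j$ be the number of qubit-steps spent by the two inputs of a merge of level $j$, from their creation until the end of the merge.

**Lemma 2.** *The whole tree runs in at most $t_0+CL$ steps, and $\sum_{j=1}^\nu\sqrt{v_j}\le C\sqrt L$.*

*Proof.* Let $T_k$ be the time needed to produce a message at the end of stage $k$. Then $T_0=t_0$ and

$$T_k\le\mu_k\,[T_{k-1}+(d+2)G_k],$$

where $\mu_k=1,2,4$ for a stage with $0,1,2$ temporal merges. For $k\le k_1$ we use $w_i\le i+1$ to obtain

$$\frac{T_k}{\mu_1\cdots\mu_k}\le t_0+C\sum_{i\ge1}\frac{2^i(i+1)^C}{4^{i-1}}\le t_0+C .$$

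If $h\ge1$, then $2^ht_0\le L$ and $4^{k_1}\le2^{h+1}$. Hence $T_k\le CL\,4^{k-k_1}$ for $k\le k_1$. If $h=0$, then $T_{k_1}=t_0$. The later stages add at most $C\sum_{k\le\ell}2^k(\ell-k+1)^C\le CL$. This proves the first claim.

An input waits for its partner only in a temporal merge, and then for at most $T_k$ steps. Therefore

$$v_j\le CL\,w_k^C\big(2^{k-\ell}+4^{-|k-k_1|}\big).$$

We bound $w_k$ by $1+\ell-k$ in the first term and by $1+|k-k_1|$ in the second. The square roots then sum to at most $C\sqrt L$. ∎

### 4.3 Effect of noise and proof of Proposition 1

Put $y_j=pv_j$. By Lemma 2 and Eq. (6),

$$\sum_j\sqrt{y_j}\le C\sqrt{p\xi}, \tag{8}$$

which we may take to be as small as needed.

We condition on the positions and types of all Pauli errors, and follow each qubit through the swaps used for transport. The errors are then fixed products of single-qubit operators, and relaxation acts independently on each qubit. Consequently, the two inputs of every merge are in a product state. If their deviations at creation are $f$ and $f'$, their joint deviation is

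$$F=f\otimes1+1\otimes f'+f\otimes f'. \tag{9}$$

Noise during waiting can be regarded as acting on this joint state.

One relaxation step of a qubit $x$ maps a deviation $F$ to

$$(1-p)F+pE_xF+p\varepsilon_0Z_x(1+E_xF).$$

If $\|F\|\le1$, this raises the norm by at most $2p\varepsilon$ and moves $F$ by at most $p\|F\|+2p\varepsilon$. By Eq. (4), $\varepsilon\le2\theta_j/c_1$ for every $j$.

**A bound for every error pattern.** The deviation during and after a merge of level $j$ has norm at most $a_j\theta_j$, where

$$a_0=1,\qquad a_j=a_{j-1}+2\theta_j+4y_j/c_1 .$$

By Eqs. (5) and (8), all $a_j\le2$. At level 0 the bound holds because Pauli errors can only reverse the polarization accumulated so far. For the inductive step, the first two terms of Eq. (9) are orthogonal and together have norm at most $a_{j-1}\theta_j$. The third has norm at most $4\theta_{j-1}^2=2\theta_j^2$. Relaxation adds at most $2\varepsilon y_j\le4y_j\theta_j/c_1$.

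**The mean error.** Let $e_j\theta_j$ be the largest root-mean-square value of $\|f-\theta_js_j\|$ among messages of level $j$, the mean being over Pauli errors. A message of level 0 is exact unless an error occurs in its $t_0$ steps. Hence

$$e_0\le2\sqrt{pt_0}\le2\sqrt{c_1+p}\le1/40 .$$

For a merge, put $\varphi=f-\theta_{j-1}s_{j-1}$, and define $\varphi'$ likewise. Both are traceless, so

$$\|F-\theta_jg_j\|\le(\|\varphi\|^2+\|\varphi'\|^2)^{1/2}+2\theta_j^2 .$$

If no Pauli error strikes the $v_j$ qubit-steps, the output differs from $\mathcal M_jF$ by at most $y_j(2\theta_j+2\varepsilon)\le6y_j\theta_j/c_1$. An error strikes with probability at most $y_j$, and the output is then still within $3\theta_j$ of $\theta_js_j$. Minkowski's inequality gives

$$e_j\le e_{j-1}+2\theta_j+6y_j/c_1+3\sqrt{y_j}.$$

By Eqs. (5) and (8), $e_\nu\le1/20$ when $p\xi$ is small enough. With Lemma 1, the first qubit of the last message has mean polarization at least $\theta_\nu/20\ge\theta_*/20$.

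**Final purification.** A cell runs $K$ such trees in disjoint blocks, where $K$ is an odd constant with $\exp(-K\theta_*^2/800)\le q/2$. A cell of side $(K+1)uL$ holds these blocks and the data qubit. The $K$ output qubits are independent. By Hoeffding's inequality, their majority is 0 except with probability $q/2$.

A permutation that sorts the $K$-bit strings by weight puts the majority on one qubit. We swap this qubit to the data site and apply $Z$ with probability $1/2$, which makes its state diagonal. These operations take $CL$ steps and are free of errors except with probability $CpL$.

Every qubit that contributed was randomized at level 0. The output is therefore independent of the earlier state and of everything outside the cell. Together with Eq. (6) and Lemma 2, this proves Proposition 1. ∎

### 4.4 Loss of memory and proof of Theorem 2

Entropy growth under depolarizing noise goes back to Ref. [3], and was applied to light cones in Ref. [17]. Splitting a difference of states into local parts is the idea behind Dobrushin's method and the quantum Wasserstein distance [18]. We additionally weight each part by the purity available around it. This lets us use blocks of side $O(1/p)$, with no logarithmic loss.

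For an operator $A\ge0$, let $S(A)=-\mathrm{tr}\,A\ln A$, and let $S(A\|B)$ be the relative entropy. Define

$$J_X(A)=S(A\|E_XA)=S(E_XA)-S(A).$$

For a state, this is $|X|\ln2$ minus the entropy of $X$ conditioned on all other qubits. We use three standard properties [19].

(P1) $J_X$ is homogeneous and convex, hence subadditive, and $0\le J_X(A)\le2|X|\ln2\;\mathrm{tr}A$.

(P2) If a channel $\Psi$ satisfies $E_X\Psi E_Y=\Psi E_Y$, then $J_X(\Psi A)\le S(\Psi A\|\Psi E_YA)\le J_Y(A)$. In particular, $J_X$ increases with $X$, and a channel that commutes with $E_X$ cannot increase it.

(P3) If $0\le B\le A$, then $J_X(B)\le J_X(A)+2\sqrt{\mathrm{tr}A\;\mathrm{tr}B}$.

To see (P3), normalize $\mathrm{tr}A=1$ and regard $A$ as a mixture of $B$ and $A-B$. Mixing cannot lower the average of $S(E_X\,\cdot)$. It raises the average of $S$ by at most the binary entropy of $\mathrm{tr}B$, which is at most $2\sqrt{\mathrm{tr}B}$. Finally, $J_X(A-B)\ge0$.

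**Lemma 3.** *Let $\Psi$ be one step, and let $X^+$ be the set of qubits within distance one of $X$. Then*

$$J_X(\Psi A)\le(1-p)J_{X^+}(A)+r\varepsilon^2|X|\,\mathrm{tr}A .$$

*Proof.* Let $A'$ be the operator after the gates. The gates are unital, and every group that meets $X$ lies in $X^+$. So (P2) gives $J_X(A')\le J_{X^+}(A)$.

Number the qubits of $X$ as $x_1,x_2,\dots$, and let $E_{<i}$ randomize the first $i-1$ of them. Telescoping gives

$$J_X(\,\cdot\,)=\sum_iJ_{x_i}(E_{<i}\,\cdot\,).$$

Consider the $i$th term after relaxation. The relaxation of the earlier qubits is erased by $E_{<i}$. The relaxation of any other qubit except $x_i$ can be dropped by (P2).

The qubit $x_i$ itself is replaced, with some probability $\lambda\in[p,r]$, by a state $\sigma$ of polarization at most $\varepsilon$. This state has $S(\sigma\|\tfrac12)\le\ln(1+\varepsilon^2)\le\varepsilon^2$. By convexity, the $i$th term is at most

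$$(1-\lambda)J_{x_i}(E_{<i}A')+\lambda\varepsilon^2\,\mathrm{tr}A .$$

Summing over $i$ proves the lemma. ∎

For the rest of this section, set

$$\eta=(352\cdot3^d)^{-4},\qquad\kappa=\ln(2/\eta),\qquad L=\lceil\kappa/p\rceil .$$

Tile the lattice with cubes of side $L$. For a cube $z$, let $X_k(z)$ be the set of qubits in the concentric cube of side $(2k+1)L$. Define

$$Q_z(A)=\sup_{k\ge0}2^{-k}J_{X_k(z)}(A),\qquad W_z(A)=\mathrm{tr}A+Q_z(A).$$

Both are homogeneous and subadditive, and no $E_X$ increases them. Property (P3) also holds for $Q_z$. If $z'$ is $z$ or touches it, then $X_k(z')\subset X_{k+1}(z)$, so $W_{z'}\le2W_z$.

Let $\Phi$ be any sequence of $L$ steps. With at most two qubits per site, iterating Lemma 3 gives

$$J_{X_k(z)}(\Phi A)\le e^{-\kappa}J_{X_{k+1}(z)}(A)+2(2k+3)^dL^{d+1}r\varepsilon^2\,\mathrm{tr}A .$$

We choose

$$\Lambda_-=\frac{\eta}{2(\kappa+1)^{d+1}\,\sup_{k\ge0}2^{-k}(2k+3)^d}.$$

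Since $L\le(\kappa+1)/p$, the assumption $\Lambda\le\Lambda_-$ implies

$$Q_z(\Phi A)\le\eta\,W_z(A). \tag{10}$$

**Lemma 4.** *Let $B\ge0$, $\mathrm{tr}B\le1$ and $Q_z(B)\le\eta$. Then $B-E_{X_1(z)}B=P_+-P_-$, where $P_\pm\ge0$ and*

$$W_z(P_+)+W_z(P_-)\le44\,\eta^{1/4}.$$

*Proof.* Put $\tau=E_{X_1(z)}B$, $Y=\sqrt B-\sqrt\tau$ and $V=\sqrt B+\sqrt\tau$. Then

$$B-\tau=\tfrac12(VY+YV),\qquad V^2+Y^2=2(B+\tau).$$

Any two states satisfy $S(\rho\|\rho')\ge-2\ln\mathrm{tr}\sqrt\rho\sqrt{\rho'}\ge\mathrm{tr}(\sqrt\rho-\sqrt{\rho'})^2$. Hence $\mathrm{tr}Y^2\le J_{X_1(z)}(B)\le2\eta$.

The operator $2(B+\tau)$ has trace at most 4 and $Q_z\le4\eta$. It dominates both $V^2$ and $Y^2$. By (P3), and since $\eta\le1/4$,

$$W_z(V^2)\le4+4\eta+8\le13,\qquad W_z(Y^2)\le6\eta+2\sqrt{8\eta}\le9\sqrt\eta .$$

Take $P_\pm=\tfrac14(\eta^{1/8}V\pm\eta^{-1/8}Y)^2$. Their difference is $B-\tau$. Their sum is

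$$P=\tfrac12(\eta^{1/4}V^2+\eta^{-1/4}Y^2),$$

so $W_z(P)\le11\eta^{1/4}$. Applying (P3) to $P_\pm\le P$ gives

$$W_z(P_+)+W_z(P_-)\le(1+2\sqrt2)\,\mathrm{tr}P+2Q_z(P)\le4W_z(P).\qquad∎$$

*Proof of Theorem 2.* Call $\Delta$ a *defect at $z$ of cost at most $\gamma$* if

$$E_{X_0(z)}\Delta=0,\qquad\Delta=A-A',\qquad A,A'\ge0,\qquad W_z(A)+W_z(A')\le\gamma .$$

Such a defect has $\|\Delta\|_1\le\gamma$. We show that $\Phi\Delta$ is a sum of defects of total cost at most $\gamma/2$.

An observable supported outside $X_1(z)$, evolved backwards for $L$ steps, is supported outside $X_0(z)$. Therefore $E_{X_1(z)}\Phi\Delta=0$, and

$$\Phi\Delta=(1-E_{X_1(z)})\Phi A-(1-E_{X_1(z)})\Phi A' .$$

By Eq. (10), Lemma 4 applies to $\Phi A/W_z(A)$ and to $\Phi A'/W_z(A')$. It follows that $\Phi\Delta=P-P'$, with $P,P'\ge0$ and

$$W_z(P)+W_z(P')\le44\eta^{1/4}\gamma .$$

Number the $3^d$ cubes of $X_1(z)$ as $z_1,z_2,\dots$. Put $E_i=E_{X_0(z_i)}$ and $F_i=E_1\cdots E_{i-1}$. Since the product of all the $E_i$ annihilates $\Phi\Delta$,

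$$\Phi\Delta=\sum_i(1-E_i)F_i\Phi\Delta=\sum_i\big[(F_iP+E_iF_iP')-(F_iP'+E_iF_iP)\big]. \tag{11}$$

The $i$th term is annihilated by $E_i$. It is thus a defect at $z_i$, of cost at most $4[W_z(P)+W_z(P')]$. The total cost is at most $176\cdot3^d\eta^{1/4}\gamma=\gamma/2$, as claimed.

Finally, apply the splitting of Eq. (11) to the traceless operator $\rho-\rho'$, using all nonempty cubes. This gives at most $N$ defects. By (P1), each has cost at most $4(1+2N\ln2)\le10N$. The total cost halves every $L$ steps, and the remaining steps cannot increase the trace norm. Hence

$$\|\Phi_t(\rho)-\Phi_t(\rho')\|_1\le10N^2\,2^{-\lfloor t/L\rfloor},$$

which implies Eq. (3) with $c=\ln2/(\kappa+1)$. ∎
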